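\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathbf{H}}
\newcommand{\I}{\mathcal{I}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title[Shortest Canonical Systems of Loops]{Computing a Shortest Canonical System of Loops or Canonical Homology Basis is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article proves that computing a shortest canonical system of loops of an orientable combinatorial surface is NP-hard, even when all edges have unit length. This answers a long-standing question of computational topology, and contrasts with the near-linear time algorithm known for systems of loops of unrestricted type. The same hardness holds for shortest canonical bases of the integral homology, where no basepoint is involved. Under the Exponential Time Hypothesis, neither problem can be solved in time $2^{o(g)}n^{O(1)}$ on surfaces of genus $g$ and size $n$.
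\end{abstract}

\maketitle

\section{Introduction}

A closed orientable surface of genus $g$ can be cut into a disc along $2g$ loops through a common basepoint. Such a \emph{system of loops} is \emph{canonical} when the boundary of the disc reads
\[
a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}.
\]
Canonical systems provide the normal form in the classification of surfaces, a symplectic basis of the integral homology, and an explicit homeomorphism between any two surfaces of the same genus. On a triangulated surface of size $n$, one can be computed in time $O(gn)$, which is optimal in the worst case~\cite{VY,LPVV}. These algorithms do not minimize the length of the loops.

When the type of the system is left free, length minimization is well understood. Colin de Verdi\`ere and Lazarus~\cite{CL} compute a shortest system in a given homotopy class, and Erickson and Whittlesey~\cite{EW} compute a shortest system with a given basepoint in time $O(n\log n)$ with a greedy algorithm. The greedy system is in general not canonical, and the complexity of finding a shortest canonical one has remained open; see the survey~\cite{CdV} for this family of questions.

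We prove that the problem is NP-hard, even with unit edge lengths. We prove the same for shortest \emph{canonical homology bases}, made of $g$ disjoint pairs of simple closed curves that cross once. The genus is linear in the size of the formula we reduce from, which rules out running times $2^{o(g)}n^{O(1)}$ under the Exponential Time Hypothesis (ETH). The statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:free}.

Specifically, we attach long handles to a plane graph. In a short canonical system, each handle is traversed by exactly one loop, and this loop consists otherwise of two shortest paths from the basepoint to the feet of the handle. Being canonical forces the two paths to be neighbours at the basepoint, so that the system orders the handles. We introduce plane graphs, called \emph{towers}, in which disjoint shortest paths exist exactly when this order satisfies prescribed linear and cyclic constraints, and we encode satisfiability with these constraints.

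The closest earlier hardness results on surfaces concern shortest cut graphs~\cite{EH} and shortest splitting cycles~\cite{CCELW}, and the idea of adding punctures or handles to a planar instance comes from these works. Shortest non-crossing walks between pairs of terminals in the plane, which appear in our proof, were studied by Bastert and Fekete~\cite{BF}, who proved NP-hardness, and by Erickson and Nayyeri~\cite{EN}. Our result on homology bases is close to their setting. For systems of loops, all walks must in addition pass through one point in a prescribed pattern. The ordering problem we use is a variant of cyclic ordering~\cite{GM} and of polygraph acyclicity~\cite{Pap}, in which every element occurs only twice. We prove its hardness directly.

\section{Background}

We refer to~\cite{CdV} for an introduction to curves and graphs on surfaces.

\subsection{Combinatorial Surfaces}

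A \emph{combinatorial surface} is a closed, connected, orientable surface $S$, together with an embedded graph $G$ whose faces are open discs and whose edges have integer weights. Loops and multiple edges are allowed, and the \emph{size} $n$ is the number of edges. We allow edges of weight zero in our constructions, and eliminate them in Section~\ref{sec:main}.

We thicken $G$ by replacing each vertex with a small disc and each edge with a thin band. Curves are drawn in the thickened graph, and traverse bands from end to end. A curve hence follows a walk of $G$, and its \emph{length} is the weight of this walk, counted with multiplicity. As usual, any number of disjoint curves may run side by side in a disc or a band. The length of a family of curves is the sum of their lengths.

\subsection{Canonical Systems and Canonical Bases}

We identify a vertex with the centre of its disc.

\begin{definition}
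Let $S$ have genus $g$.
\begin{itemize}
\item[(i)] A \emph{canonical system of loops} based at a vertex $x$ is a family of $2g$ simple loops, pairwise disjoint except at $x$, and grouped into $g$ pairs. In the cyclic order around $x$, the four ends of each pair are consecutive, and belong alternately to its two loops.
\item[(ii)] A \emph{canonical homology basis} is a family of $2g$ simple closed curves, grouped into $g$ pairs. The two curves of a pair meet in a single point, where they cross, and curves of distinct pairs are disjoint.
\end{itemize}
\end{definition}

In case (i), a neighbourhood of the loops has genus $g$ and one boundary component, so its complement is a disc. The condition on the ends is the standard reformulation of the fact that, for suitable orientations, the boundary of this disc reads $\prod_i a_ib_ia_i^{-1}b_i^{-1}$. In both cases the curves, suitably oriented, form a symplectic basis of $\Hom_1(S,\Z)$.

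Our lower bounds use the intersection form modulo $2$, written $c\cdot c'$, which is non-degenerate on $\Hom_1(S,\Z/2\Z)\cong(\Z/2\Z)^{2g}$. In both cases, two curves of the family satisfy $c\cdot c'=1$ if and only if they form a pair. In particular, their classes form a basis of $\Hom_1(S,\Z/2\Z)$.

\section{An Ordering Problem}
\label{sec:order}

A \emph{list} is a non-empty sequence of distinct elements, declared to be either a \emph{row} or a \emph{ring}. A linear order \emph{respects} a row if the row is increasing. It respects a ring if some cyclic rotation of the ring is increasing.

\begin{definition}
An \emph{ordering instance} $\I$ consists of a finite set of \emph{items} and of two classes of lists of items. Each class contains at least one row, and every item occurs in exactly one list of each class. The instance is \emph{feasible} if some linear order on the items respects all lists.
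\end{definition}

We call a formula in conjunctive normal form \emph{sparse} if each clause has two or three literals and each variable occurs at most three times. A $3$-CNF formula with $m$ clauses is turned into an equisatisfiable sparse formula with $O(m)$ variables by giving each occurrence its own variable and linking the copies of a variable with a cycle of implications~\cite{Tov}. Satisfiability of sparse formulas is therefore NP-hard. Under ETH, $3$-SAT has no $2^{o(m)}$ time algorithm~\cite{IPZ}, so sparse formulas with $\nu$ variables cannot be decided in time $2^{o(\nu)}$.

A \emph{conflict} is a pair made of a positive and a negative occurrence of the same variable. A sparse formula has at most $2\nu$ conflicts. We assume that it has at least one, since it is otherwise satisfiable.

\begin{proposition}
\label{prop:order}
Given a sparse formula with $\nu$ variables, one can construct in polynomial time an ordering instance with at most $16\nu$ items that is feasible if and only if the formula is satisfiable.
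\end{proposition}

\begin{proof}
For a clause with $k$ literals, create $k$ \emph{nodes} $c_i$, $i\in\Z/k\Z$, and associate the arc $(c_i,c_{i+1})$ with its $i^{\text{th}}$ literal. Each clause is now a directed cycle.

Consider a conflict whose two occurrences have arcs $(u_1,u_2)$ and $(u_3,u_4)$. Create eight new items $p_1,\dots,p_4,q_1,\dots,q_4$, the ring $(p_1,p_2,p_3,p_4)$, and the four rows
\begin{equation}
\label{eq:rows}
(q_1,p_1),\qquad (p_2,q_2),\qquad (q_3,p_3),\qquad (p_4,q_4).
\end{equation}
We call $q_s$ an \emph{exit} of $u_s$ if $s$ is odd, and an \emph{entry} of $u_s$ if $s$ is even. Finally, for each node, create a row listing all its entries followed by all its exits, and discard it if it is empty.

The first class consists of the rows~\eqref{eq:rows}, and the second of the rings and the rows of the nodes. Every item occurs once in each class.

\medskip

Suppose that the formula is satisfiable, and select a true literal in each clause. Removing the selected arcs leaves disjoint directed paths, so we can order the nodes in such a way that all other arcs are increasing. Concatenate the rows of the nodes in this order. In each conflict at least one arc is not selected, so $q_1<q_2$ or $q_3<q_4$.

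If $q_1<q_2$, insert $p_1,p_2$ immediately after $q_1$, put $p_4$ before all items placed so far, and $p_3$ after all of them. The rows~\eqref{eq:rows} are respected, and so is the ring, because $p_4<p_1<p_2<p_3$. Otherwise, insert $p_3,p_4$ immediately after $q_3$, put $p_2$ first and $p_1$ last, so that $p_2<p_3<p_4<p_1$. Insertions do not change the relative order of earlier items, so the final order respects all lists.

\medskip

Conversely, suppose that an order respects all lists, and place the items on the real line in this order. For each node $u$, choose a real number $t(u)$ larger than its entries and smaller than its exits. In a respected ring, only one of the cyclically consecutive inequalities fails. Each conflict thus satisfies $p_1<p_2$ or $p_3<p_4$. In the first case,
\[
t(u_1)<q_1<p_1<p_2<q_2<t(u_2),
\]
and in the second case $t(u_3)<t(u_4)$ in the same way.

The function $t$ cannot increase strictly along all arcs of a directed cycle. Select in each clause a literal along whose arc $t$ does not increase strictly. No conflict has both its occurrences selected, so some assignment makes all selected literals true.
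\end{proof}

\section{Disjoint Shortest Paths in Towers}
\label{sec:tower}

In this section we realize the constraints of a family of lists with a plane graph.

\subsection{Construction}

Let $\Lambda_1,\dots,\Lambda_N$ be lists, at least one of which is a row, numbered so that all rows come before all rings. Their \emph{tower} is the following weighted plane graph.

\begin{itemize}
\item[-] There are vertices $z_i=(0,2i)$ for $0\le i\le N$. The vertex $z_0$ is the \emph{root}.
\item[-] For each element of $\Lambda_i$ there is a vertex of ordinate $2i-1$, called a \emph{port of level $i$}. The ports of level $i$ are placed from left to right in the order of $\Lambda_i$. Each is joined to $z_{i-1}$ and to $z_i$ by straight edges of weight $1$.
\item[-] Each port $v$ carries a small loop $\mu_v$ of weight $0$, drawn on its right. The face enclosed by $\mu_v$ is the \emph{hole} of $v$.
\item[-] If $\Lambda_i$ is a ring, there is a loop $\rho_i$ of weight $0$ at $z_{i-1}$. It leaves $z_{i-1}$ to the right, surrounds the whole part of the tower above $z_{i-1}$, and comes back from the left. These loops are nested.
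\end{itemize}

We identify $\Lambda_i$ with the list of its ports. An element occurring in two lists has two distinct ports. The \emph{height} of a vertex is its ordinate. The weight of every edge is the difference between the heights of its endpoints, and the height of a vertex is its distance to the root.

The \emph{room} of a vertex is the union of its disc and of the bands of its loops of weight zero. There are three kinds of rooms.

\begin{itemize}
\item[(a)] The room of a vertex $z_i$ without loop is a disc.
\item[(b)] The room of a port is a disc with a hole. The lower and the upper band are both attached to its outer boundary.
\item[(c)] The room of a vertex $z_{i-1}$ carrying $\rho_i$ is an annulus. The bands coming from below are attached to one boundary circle, and the bands going up to the other.
\end{itemize}

\subsection{Realizable Orders}

A \emph{strand} for a port $v$ is a simple arc that starts in the disc of the root, ends in the disc of $v$ on the boundary of its hole, and has length equal to the height of $v$. A strand traverses edges of weight $1$ upwards only, and hence visits each room at most once.

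A \emph{routing} consists of one strand for each port, these strands being pairwise disjoint except possibly at a common starting point. The left-to-right order in which they leave the room of the root is a linear order on the ports, which we call the \emph{departure order}.

\begin{lemma}
\label{lem:tower}
A linear order on the ports is the departure order of a routing if and only if it respects $\Lambda_1,\dots,\Lambda_N$. In this case, there is such a routing in which each strand follows a walk of at most $4N$ edges.
\end{lemma}

\begin{proof}
Consider a routing. Between any two consecutive heights, the strands that have not yet ended are ordered from left to right, first by band and then by position in the band. We follow this order upwards.

In a disc, disjoint arcs joining a lower boundary interval to an upper one keep their left-to-right order. A room of kind (a) therefore preserves the order. So does a room of kind (b), for the strands that do not end there, as one sees by filling the hole. In an annulus, disjoint arcs joining the two boundary circles keep their cyclic order, so a room of kind (c) changes the order by a cyclic rotation.

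Consequently, the order in which the strands arrive at level $i$ is the restriction of the departure order if $\Lambda_i$ is a row, because no room of kind (c) has been met. It is a rotation of this restriction if $\Lambda_i$ is a ring. The strand for a port $v$ of level $i$ arrives by the edge $z_{i-1}v$, so the strands that end at level $i$ arrive in the order of $\Lambda_i$. Thus the departure order respects $\Lambda_i$.

\medskip

Conversely, take an order respecting all lists, and start the strands in this order. We extend them level by level. We maintain that the remaining strands are in the given order up to rotation, with no rotation as long as only rows have been treated.

Suppose that they have reached $z_{i-1}$. If $\Lambda_i$ is a row, the strands that must end at level $i$ are already in the order of $\Lambda_i$. If it is a ring, this holds after some rotation
\[
(s_1,\dots,s_k)\longmapsto(s_{j+1},\dots,s_k,s_1,\dots,s_j).
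\]
We perform the rotation by sending $s_{j+1},\dots,s_k$ once along $\rho_i$, in parallel. They leave on the right of the other strands and come back on their left, and no crossing is created.

Now cut the sequence of strands into consecutive groups, each containing exactly one strand that ends at level $i$, and send each group to the port $v$ of that strand. In the room of $v$, this strand stops at the hole. The strands on its left go straight up, and those on its right pass around the hole along $\mu_v$. All of them continue to $z_i$, in an unchanged order. Each strand uses at most four edges per level.
\end{proof}

\section{Reduction to Canonical Systems and Bases}
\label{sec:reduction}

\subsection{Long Handles}

Let $G_0$ be a connected weighted graph drawn on the sphere, with $2g$ distinguished faces, called holes, each bounded by a loop of weight $0$. Suppose that the holes are matched in $g$ pairs, indexed by a set $P$. For each $p\in P$, remove the two holes and glue a cylinder between their boundaries, preserving orientability. Draw in the cylinder an edge $e_p$ of weight $H>0$ joining the vertices of the two loops. The cylinder cut along $e_p$ is a disc, so we obtain a combinatorial surface $S$ of genus $g$. We call the $e_p$ the \emph{handle edges}.

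Denote by $m_p$ the middle circle of the cylinder of $p$. It crosses $e_p$ once and meets no other edge. For a closed curve $c$ following a walk, $c\cdot m_p$ is hence the number of traversals of $e_p$, modulo $2$.

\begin{lemma}
\label{lem:handles}
Consider a canonical system of loops, or a canonical homology basis, of $S$ of length less than $(g+1)H$. Its pairs can be labelled $(a_p,b_p)$, $p\in P$, so that:
\begin{itemize}
\item[(1)] $b_p$ traverses $e_p$ exactly once, and no other handle edge;
\item[(2)] $a_p$ traverses no handle edge, and is homologous to $m_p$ modulo $2$.
\end{itemize}
\end{lemma}

\begin{proof}
The $g$ circles $m_p$ are disjoint and their union does not disconnect $S$. Their classes therefore span a subspace $W$ of $\Hom_1(S,\Z/2\Z)$ of dimension $g$, on which the intersection form vanishes. By non-degeneracy, $W^\perp=W$.

The $2g$ curves $c$ form a basis, so the $g\times 2g$ matrix $(m_p\cdot c)$ has rank $g$. By the bound on the length, there are at most $g$ traversals of handle edges in total. The matrix thus has exactly $g$ non-zero entries, in distinct rows and columns, and they account for all traversals. This gives $g$ distinct curves $b_p$ satisfying (1).

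The other $g$ curves traverse no handle edge, so their classes lie in $W^\perp=W$. No two of them form a pair, and each is consequently the partner $a_p$ of some $b_p$. Write its class as $\sum_q\lambda_q m_q$. Since $m_q\cdot b_{q'}$ is $1$ exactly when $q=q'$, we get $\lambda_q=a_p\cdot b_q$, which is $1$ exactly when $q=p$.
\end{proof}

\subsection{Canonical Systems of Loops}
\label{sec:based}

Let $\I$ be an ordering instance. Take two disjoint copies of $\I$, let $P$ be the set of all their items, and set $g=|P|$. Build a single tower on all their lists, and let the basepoint $x$ be its root. Each item $p$ has two ports, in distinct levels, whose heights we denote by $h_p<h'_p$. Set
\begin{equation}
\label{eq:budget}
B=\sum_{p\in P}(3h_p+h'_p),\qquad H=B+1,\qquad L=gH+B.
\end{equation}
Complete the plane into a sphere, and join the two holes of each item by a handle whose edge has weight $H$. Call the resulting surface $S_\I$.

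\begin{proposition}
\label{prop:based}
The surface $S_\I$ has a canonical system of loops based at $x$ of length at most $L$ if and only if $\I$ is feasible.
\end{proposition}

\begin{proof}
\noindent{\bf From an order to a system.}
Suppose that $\I$ is feasible, and order $P$ so as to respect all lists of both copies. Replace each item by its two ports, placed consecutively. By Lemma~\ref{lem:tower}, this is the departure order of a routing, whose strands we start at $x$.

Let $b_p$ be the loop made of the two strands of $p$ and of the edge $e_p$. It has length $H+h_p+h'_p$. Let $a_p$ run along one side of the strand for the lower port of $p$, go around its hole, and return along the other side. We draw it so close to the strand and to the hole that it meets no other loop outside $x$. It has length $2h_p$.

Around $x$, the two ends of $a_p$ lie immediately on either side of one end of $b_p$, and the other end of $b_p$ is next to these three. The four ends are consecutive and alternate. The system is therefore canonical, and its length is $L$.

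\medskip

\noindent{\bf From a system to an order.}
Take a canonical system of length at most $L<(g+1)H$, labelled as in Lemma~\ref{lem:handles}. Removing the passage through $e_p$ from $b_p$ leaves two arcs in the tower, from $x$ to the two ports of $p$. The length of $b_p$ is thus at least $H+h_p+h'_p$.

We claim that the length of $a_p$ is at least $2h_p$. Let $c$ be the cycle made of $e_p$ and of an ascending path of the tower from the lower to the upper port of $p$. All vertices of $c$ have height at least $h_p$. Since $a_p\cdot c=m_p\cdot c=1$, the walk of $a_p$ visits one of them. This walk stays in the tower and starts and ends at height $0$, which proves the claim.

These lower bounds sum to $L$, so they are all equalities. The two arcs of each $b_p$ are consequently strands, and together they form a routing. By Lemma~\ref{lem:tower}, its departure order respects all lists.

In the room of $x$, the strands are disjoint arcs from $x$ to the outer boundary. The departure order is thus their cyclic order around $x$, cut at one place. The system being canonical, the two strands of each item are neighbours in this cyclic order. They are therefore consecutive in the departure order, for all items except at most one.

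One of the two copies of $\I$ does not contain the exceptional item. Restrict the departure order to the ports of this copy, and merge the two consecutive ports of each item. We obtain a linear order on its items that respects all its lists.
\end{proof}

\subsection{Canonical Homology Bases}

Let now $P$ be the set of items of a single copy of $\I$, and $g=|P|$. Build one tower for each of the two classes of lists. Reflect the second tower in a horizontal line, place it below the first, and join the two roots by a vertical edge $f$ of weight $1$.

Each item $p$ has one port in each tower. Let $h_p$ and $h'_p$ be their distances to the respective roots, and set
\[
B=\sum_{p\in P}(h_p+1+h'_p),\qquad H=B+1,\qquad L=gH+B.
\]
Join the two holes of each item by a handle as before, and call the resulting surface $S'_\I$.

\begin{proposition}
\label{prop:unbased}
The surface $S'_\I$ has a canonical homology basis of length at most $L$ if and only if $\I$ is feasible.
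\end{proposition}

\begin{proof}
Suppose that an order on $P$ respects all lists. Draw $g$ parallel arcs in the band of $f$, from left to right in this order, and extend them into both towers with Lemma~\ref{lem:tower}. Closing them with the handle edges gives $g$ disjoint simple closed curves $b_p$, of total length $L$. Let $a_p$ run closely around one of the holes of $p$. It has length $0$, crosses $b_p$ once, and meets no other curve.

Conversely, take a canonical homology basis of length at most $L$, labelled as in Lemma~\ref{lem:handles}. The curves $b_p$ belong to distinct pairs, so they are disjoint. Each consists of $e_p$ and of an arc joining the two ports of $p$ without handle edges. This arc must use $f$, and has length at least $h_p+1+h'_p$.

The lower bounds again sum to $L$. Each $b_p$ hence traverses $f$ exactly once, and continues with a strand in each tower. The room of each root is a disc, so both departure orders coincide with the left-to-right order of the curves in the band of $f$. By Lemma~\ref{lem:tower}, this order respects the lists of both classes.
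\end{proof}

\section{Complexity Analysis}
\label{sec:main}

\subsection{Hardness with Unit Lengths}

\begin{theorem}
\label{thm:main}
Given an orientable combinatorial surface with unit edge weights and an integer $L$, it is NP-hard to decide:
\begin{itemize}
\item[(1)] whether there is a canonical system of loops of length at most $L$, based at a given vertex;
\item[(2)] whether there is a canonical homology basis of length at most $L$.
\end{itemize}
Under ETH, neither problem can be solved in time $2^{o(g)}n^{O(1)}$, where $g$ is the genus and $n$ the size of the surface.
\end{theorem}

\begin{proof}
Start from a sparse formula with $\nu$ variables. Apply Proposition~\ref{prop:order}, followed by Proposition~\ref{prop:based} or~\ref{prop:unbased}. The surface obtained has genus $g\le 32\nu$. The total number $N$ of levels and the number of edges are $O(\nu)$, and all weights are $O(\nu^2)$.

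We first remove the zero weights. The solutions constructed for a satisfiable formula use at most four strands and three further edges per item. They hence make at most $M=g(16N+3)$ edge traversals. Replace each weight $w$ by $(M+1)w+1$, and $L$ by
\[
L'=(M+1)L+M.
\]
These solutions have new length at most $L'$. Conversely, a family of new length at most $L'$ has old length less than $L+1$, and thus at most $L$.

We then subdivide each edge into as many unit edges as its new weight. This does not change the optimum. Indeed, the excursions of a curve that enter a subdivided edge and turn back can be retracted by an isotopy, innermost first, without increasing any length.

The construction takes polynomial time, which proves NP-hardness. Since $g=O(\nu)$ and $n=\nu^{O(1)}$, an algorithm running in time $2^{o(g)}n^{O(1)}$ would decide sparse formulas in time $2^{o(\nu)}$, contradicting ETH.
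\end{proof}

\subsection{Choice of the Basepoint}

Letting the algorithm choose the basepoint does not help.

\begin{corollary}
\label{cor:free}
On orientable combinatorial surfaces with positive, polynomially bounded weights, it is NP-hard to compute a shortest canonical system of loops among those based at any vertex.
\end{corollary}

\begin{proof}
Take the surface $S_\I$, with $B$ and $H$ as in~\eqref{eq:budget}. Add $B+1$ extra handles. Each joins two holes bounded by loops of weight $0$ at $x$, drawn next to each other in the outer face of the tower, and has a handle edge of weight $H$. The genus becomes $g'=g+B+1$, and we ask for length at most $g'H+B$.

If $\I$ is feasible, extend the system of Proposition~\ref{prop:based} by taking, for each extra handle, its handle edge and a loop around one of its holes. Their four ends are consecutive and alternate, and the total length is $g'H+B$.

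Conversely, take a canonical system of length at most $g'H+B$, based at a vertex $y$, and apply Lemma~\ref{lem:handles}. If $y\ne x$, then $y$ has height at least $1$. The loop $b_p$ of each extra handle must travel from $y$ to $x$ and back within the tower, so it has length at least $H+2$. The total length is then at least $g'H+2(B+1)$, a contradiction.

Thus $y=x$. The extra handles cost at least $H$ each, so the lower bounds of Proposition~\ref{prop:based} are again equalities for all original items. The room of $x$ is a disc once the extra holes are filled, and the rest of that proof applies unchanged. Zero weights are removed as in Theorem~\ref{thm:main}, with $M$ increased by $2(B+1)$.
\end{proof}

\subsection{Discussion and Limitations}

Our results concern exact optimization. The handle edges account for most of the length in the constructions, so the reduction does not exclude a constant factor approximation, or even an approximation scheme. The lower bound in the genus also leaves room for an algorithm running in time $F(g)\,n^{O(1)}$, for some function $F$ that is not $2^{o(g)}$. We leave both questions open.

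\end{document}
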